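\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}

\title[Square-root cancellation in the character table]{Square-root cancellation and nonvanishing in the character table of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dividing each column of the character table of $S_N$ by its length gives an orthogonal matrix. We prove that this matrix is delocalized: a set containing a proportion at most $\exp(-CN^{2/5}(\log N)^2)$ of its entries carries a negligible part of its mass. It follows that in almost every row and almost every column at least this proportion of the entries are nonzero, and indeed are as large as square-root cancellation predicts. The conjecture of Miller and Scheinerman, which implies that almost all entries are nonzero, remains open.
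\end{abstract}

\maketitle

\section{Introduction}

\noindent For partitions $\lambda$ and $\mu$ of $N$, let $\chi^\lambda_\mu$ be the value of the irreducible character of $S_N$ indexed by $\lambda$ on permutations of cycle type $\mu$. These integers form a square table with $p(N)$ rows. Confirming conjectures of Miller \cite{Miller}, Peluse and Soundararajan \cite{PS22, PS25} proved that almost all of them are divisible by any fixed prime power. Two more basic questions have proved harder: is a typical entry zero, and if not, how large is it? On the strength of extensive simulations, Miller and Scheinerman \cite{MS} proposed an answer to the first.

\begin{conjecture}[Miller and Scheinerman]\label{conj}
The number of pairs $(\lambda,\mu)$ with $\chi^\lambda_\mu=0$ is $(2+o(1))\,p(N)^2/\log N$.
\end{conjecture}

The lower bound in this conjecture is known. If $\lambda$ has no hook whose length is the largest part of $\mu$, then the Murnaghan--Nakayama formula for $\chi^\lambda_\mu$ is an empty sum. Peluse and Soundararajan \cite{PS26} showed that this happens with the conjectured frequency, and that a more general criterion of Stanley changes only the lower order terms. For other lower bounds on the number of zeros, see \cite{BM, MO}.

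The upper bound requires showing that a long sum of terms $\pm1$ seldom cancels exactly. Here very little has been available, as Defant, Hariharan, Lau and Ono \cite{DHLO} recently emphasized. Morotti \cite{Morotti} gave lower bounds for the number of nonzero entries that hold in every column, but some columns have only $N-1$ such entries. We know of no result in the literature that determines the size of the entries in a typical row or column.

To say what size should be expected, let $m_k=m_k(\mu)$ be the number of parts of $\mu$ equal to $k$, let $z_\mu=\prod_k k^{m_k}m_k!$, and put
$$
u(\lambda,\mu)=\chi^\lambda_\mu/\sqrt{z_\mu}.
$$
The orthogonality relations say that the matrix $u$ is orthogonal. We call $u(\lambda,\mu)^2$ the \emph{mass} of the entry $(\lambda,\mu)$, so that each row and each column has mass $1$, and the whole table has mass $p(N)$. If the mass were evenly spread, then $|\chi^\lambda_\mu|$ would be about $\sqrt{z_\mu/p(N)}$. Orthogonality alone allows a column to be concentrated on a single entry, which would exceed this prediction by a factor $\sqrt{p(N)}=\exp(cN^{1/2}(1+o(1)))$. Our main result shows that the mass is evenly spread, with a power saving in the exponent.

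\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all $N\ge2$ and $L\ge\log N$. If $\cA$ is any set of pairs of partitions of $N$ with
$$
|\cA|\le p(N)^2\exp(-CN^{2/5}L^2),
$$
then
$$
\sum_{(\lambda,\mu)\in\cA}\frac{(\chi^\lambda_\mu)^2}{z_\mu}\le e^{-L}p(N).
$$
\end{theorem}

Taking $L=\log N$ gives information on both of our questions. Write $\Delta=CN^{2/5}(\log N)^2$, and call an entry \emph{large} if $|\chi^\lambda_\mu|\ge\frac12\sqrt{z_\mu/p(N)}$.

\begin{corollary}\label{cor1}
(i) All but at most $2p(N)/N$ of the columns contain at least $e^{-\Delta}p(N)$ large entries, and the same is true of the rows. In particular, for all $\mu$ outside this exceptional set,
$$
\frac{e^{-\Delta}}{2}\sqrt{\frac{z_\mu}{p(N)}}\le\frac1{p(N)}\sum_{\lambda\vdash N}|\chi^\lambda_\mu|\le\sqrt{\frac{z_\mu}{p(N)}}.
$$

(ii) Apart from a set of entries carrying a proportion at most $1/N$ of the mass of the table, we have
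$$
|\chi^\lambda_\mu|\le e^{\Delta/2}\sqrt{z_\mu/p(N)}.
$$
\end{corollary}

Thus the table has at least $p(N)^2\exp(-O(N^{2/5}(\log N)^2))$ nonzero entries, and they are found in nearly every row and column. Some exceptional set is needed in (ii), since the entry $\lambda=\mu=(N)$ has mass $1/N$.

The large entries also come close to almost every position in the table.

\begin{corollary}\label{cor2}
For all but $O(p(N)^2/N)$ pairs $(\lambda,\mu)$ the following holds. Any permutation of cycle type $\mu$ can be altered on $O(N^{19/20}(\log N)^{5/2})$ points so as to obtain a permutation whose cycle type $\nu$ satisfies $|\chi^\lambda_\nu|\ge\frac12\sqrt{z_\nu/p(N)}$.
\end{corollary}

These results fall short of Conjecture \ref{conj}. In particular, we do not prove that a positive proportion of the entries are nonzero.

We now describe the proof. Regard the mass as a probability distribution on pairs $(\lambda,\mu)$. Both $\lambda$ and $\mu$ are then uniformly distributed, and the theorem amounts to saying that they have small mutual information. We encode $\lambda$ as a string of bits, flip a small proportion of the bits at random, and show that the result says almost nothing about a typical $m_k$. Adding a part $k$ to $\mu$ corresponds to adding a signed rim hook of length $k$ to $\lambda$. The effect on the noisy string is therefore a sum of correlations, one for each rim hook. Bounding each correlation separately gives nothing. However, the Murnaghan--Nakayama signs make the operators attached to different rim hooks with a common endpoint anticommute. These operators produce orthogonal vectors, and Bessel's inequality shows that most of the correlations are small.

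The operator form of the Murnaghan--Nakayama rule that we use is the classical boson--fermion correspondence \cite{MJD}. It was applied to computing characters by Crichigno and Prakash \cite{CP} and by Bravyi, Gosset, Havlicek and Schatzki \cite{BGHS}, and the latter study sampling from the same row and column distributions. That anticommuting operators cannot all have large expectations is well known in quantum information \cite{KPRLK}, where it underlies the monogamy of fermionic correlations \cite{KZE}. Anticommuting signs are also the basis of Huang's proof of the sensitivity conjecture \cite{Huang}. Adding noise and then revealing coordinates one at a time is a familiar device in information theory; see for example \cite{Montanari}.

\section{Preliminaries on random partitions and rim hooks}

\noindent All implied constants are absolute, and from now on $N$ is large. As in \cite{Fristedt}, it is convenient to let the size of the partitions vary. Put
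$$
T=\frac{\sqrt{6N}}{\pi},\qquad q=e^{-1/T},\qquad F=\prod_{k\ge1}(1-q^k)^{-1}=\sum_{n\ge0}p(n)q^n.
$$
The Hardy--Ramanujan formula (see \cite[Section 2]{PS26}) gives
\begin{equation}\label{HR}
N^{-3/4}\ll p(N)q^N/F\le1.
\end{equation}
Define $u(\lambda,\mu)$ as above whenever $|\lambda|=|\mu|$, and let it be zero otherwise. Choose a random pair of partitions according to
$$
\PP(\lambda,\mu)=q^{|\mu|}u(\lambda,\mu)^2/F.
$$
By orthogonality, $\PP(\lambda)=q^{|\lambda|}/F$ and $\PP(\mu)=q^{|\mu|}/F$. In particular the multiplicities $m_k=m_k(\mu)$ are independent, and $m_k$ has the geometric distribution
$$
\gamma_k(m)=(1-q^k)q^{km}\qquad(m\ge0).
$$

Encode $\lambda$ by the set $S(\lambda)=\{\lambda_i-i:i\ge1\}$, where $\lambda_i=0$ for large $i$. Adding a rim hook of length $k$ to $\lambda$ amounts to replacing some $b\in S(\lambda)$ by $b+k\notin S(\lambda)$. The height of the rim hook is the number of elements of $S(\lambda)$ strictly between $b$ and $b+k$. Note also that $S(\lambda)$ contains exactly as many nonnegative integers as it omits negative ones.

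Let $\mathcal H$ be the real Hilbert space with orthonormal basis $e_S$, where $S$ runs over the subsets of $\mathbb Z$ that differ from the set of negative integers in finitely many elements. For $a\in\mathbb Z$ define
$$
c_ae_S=(-1)^{\#\{x\in S:\,x>a\}}e_{S\setminus\{a\}}\quad\text{if }a\in S,
$$
and $c_ae_S=0$ if $a\notin S$. These operators and their adjoints satisfy
\begin{equation}\label{CAR}
c_ac_b+c_bc_a=0,\qquad c_ac_b^*+c_b^*c_a=\mathbf 1_{a=b}.
\end{equation}
The operator $c_{b+k}^*c_b$ adds the rim hook described above, with the sign $(-1)^{\text{height}}$.

Represent the columns of $u$ by the orthonormal vectors
$$
v_\mu=\sum_\lambda u(\lambda,\mu)e_{S(\lambda)},
$$
and write $\mu\cup k$ for $\mu$ with a part $k$ adjoined. Since $z_{\mu\cup k}=k(m_k+1)z_\mu$, the Murnaghan--Nakayama rule \cite[Chapter I, Sections 3 and 7]{Macdonald} states that
\begin{equation}\label{MN}
A_kv_\mu=\sqrt{k(m_k+1)}\,v_{\mu\cup k},\qquad\text{where }A_k=\sum_{b\in\mathbb Z}c_{b+k}^*c_b.
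\end{equation}
Only finitely many terms of $A_k$ act nontrivially on any given $e_S$.

Let $G$ be an operator that is diagonal in the basis $e_S$. Then $Gv_\mu$ is a combination of vectors $v_{\mu'}$ with $|\mu'|=|\mu|$, so \eqref{MN} and orthonormality give
$$
\langle v_{\mu\cup k},A_kGv_\mu\rangle=\sqrt{k(m_k+1)}\,\langle v_\mu,Gv_\mu\rangle.
$$
Writing $[G,A]=GA-AG$ and using \eqref{MN} once more, we obtain
\begin{equation}\label{ladder}
\langle v_{\mu\cup k},Gv_{\mu\cup k}\rangle-\langle v_\mu,Gv_\mu\rangle
=\frac{1}{\sqrt{k(m_k+1)}}\sum_{b}\langle v_{\mu\cup k},[G,c_{b+k}^*c_b]\,v_\mu\rangle.
\end{equation}

\section{Correlations between rim hooks and parts}

\noindent Let $M$ be a positive integer, let $0<\epsilon\le1/2$, and put $\cI=\{-M,\dots,M-1\}$. Let $X\in\{0,1\}^{\cI}$ be the indicator function of $S(\lambda)\cap\cI$. We enlarge the probability space by bits $\xi_a$ and $\xi_a'$ for $a\in\cI$. These are independent of each other and of $(\lambda,\mu)$, and each equals $1$ with probability $\epsilon$. Working modulo $2$, define two successively noisier copies of $X$:
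$$
Y=X+\xi,\qquad W=Y+\xi'.
$$
The first layer of noise is used in this section, and the second in the next.

For bits $x$ and $y$, put $\kappa(y|x)=1-\epsilon$ if $x=y$, and $\kappa(y|x)=\epsilon$ otherwise. For strings, put $\kappa(y|x)=\prod_{a\in\cI}\kappa(y_a|x_a)$. Given $y\in\{0,1\}^{\cI}$, let $g_y$ be the diagonal operator that multiplies $e_S$ by $\kappa(y|\mathbf 1_{S\cap\cI})$.

Fix a finite set $\cV$ of positive integers, and fix the values of $m_\cV=(m_k)_{k\in\cV}$. We write $P$ for the probability $\PP$ conditioned on these values. Thus
\begin{equation}\label{shift}
P(\mu\cup k)=q^kP(\mu)\qquad\text{for }k\notin\cV.
\end{equation}
Let $\mathcal H'$ be a second real Hilbert space, with an orthonormal basis $f_\mu$ indexed by all partitions. In $\mathcal H\otimes\mathcal H'$ consider the vector
$$
\phi_y=\sum_\mu\sqrt{P(\mu)}\;(g_y^{1/2}v_\mu)\otimes f_\mu.
$$
The square of its coefficient on $e_{S(\lambda)}\otimes f_\mu$ is the $P$-probability of obtaining the pair $(\lambda,\mu)$ together with $Y=y$.

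For $k\notin\cV$ and $m\ge0$, let $R_{k,m}$ send $f_\mu$ to $f_{\mu\cup k}$ if $m_k(\mu)=m$, and to zero otherwise. The correlations that we need to bound are
$$
J_y(b,k,m)=\langle\phi_y,(c_{b+k}^*c_b\otimes R_{k,m})\phi_y\rangle.
$$
We also put
$$
P_{k,m}(y)=P\big(Y=y\text{ and }m_k\in\{m,m+1\}\big),
$$
which is always positive.

\begin{proposition}\label{prop1}
For every $a\in\cI$ and every $y\in\{0,1\}^\cI$,
$$
\sum_{k\notin\cV}\sum_{m\ge0}\frac{J_y(a-k,k,m)^2+J_y(a,k,m)^2}{P_{k,m}(y)}\le4\,P(Y=y\text{ and }X_a\ne y_a).
$$
\end{proposition}

\begin{proof}
Write $\phi=\phi_y$, and write $c_a$ also for $c_a\otimes1$. Fix a sign $\pm$ and a parity for $m$. For $k\notin\cV$ and $m$ of this parity, define the self-adjoint operator
$$
\Gamma_{k,m}=(c_{a\pm k}+c_{a\pm k}^*)\otimes(R_{k,m}+R_{k,m}^*).
$$
By \eqref{CAR}, its square is the projection onto the span of those basis vectors with $m_k\in\{m,m+1\}$. Hence $\|\Gamma_{k,m}\phi\|^2=P_{k,m}(y)$.

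Any two distinct operators $\Gamma$, $\Gamma'$ in this family anticommute. Indeed, if they have different values of $k$, then their first factors anticommute and their second factors commute. If they have the same $k$, then their values of $m$ differ by at least $2$, and so $\Gamma\Gamma'=\Gamma'\Gamma=0$. As our space is real,
$$
2\langle\Gamma\phi,\Gamma'\phi\rangle=\langle\phi,(\Gamma\Gamma'+\Gamma'\Gamma)\phi\rangle=0.
$$
Thus the vectors $\Gamma_{k,m}\phi$ are orthogonal.

Next, expand $\langle c_a\phi,\Gamma_{k,m}\phi\rangle=\langle\phi,c_a^*\Gamma_{k,m}\phi\rangle$ into four terms. The vector $\phi$ is supported on basis vectors $e_{S(\lambda)}\otimes f_\mu$ with $|\lambda|=|\mu|$. The two terms containing $c_a^*c_{a\pm k}^*$ vanish, because adjoining two elements to $S(\lambda)$ does not give the set of a partition. The operator $c_a^*c_{a\pm k}$ changes $|\lambda|$ by $\mp k$, so of the remaining two terms only the one that changes $|\mu|$ by the same amount survives. Therefore
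$$
\langle c_a\phi,\Gamma_{k,m}\phi\rangle=
\begin{cases}
J_y(a-k,k,m)&\text{for the sign }-,\\
J_y(a,k,m)&\text{for the sign }+.
\end{cases}
$$
Moreover $c_a$ anticommutes with $\Gamma_{k,m}$, and so
$$
\langle c_a^*\phi,\Gamma_{k,m}\phi\rangle=-\langle c_a\phi,\Gamma_{k,m}\phi\rangle.
$$
Applying Bessel's inequality to each of $c_a\phi$ and $c_a^*\phi$ gives
$$
\sum_{k,m}\frac{\langle c_a\phi,\Gamma_{k,m}\phi\rangle^2}{P_{k,m}(y)}\le\min\big(\|c_a\phi\|^2,\|c_a^*\phi\|^2\big).
$$
The two quantities in the minimum are $P(Y=y,X_a=1)$ and $P(Y=y,X_a=0)$, and one of them is $P(Y=y,X_a\neq y_a)$. Summing over the two signs and the two parities completes the proof.
\end{proof}

\section{Distribution of parts given a noisy diagram}

\noindent We now show that observing $W$ hardly affects the distribution of most of the $m_k$. We keep the notation of the previous section. If $W$ and $m_k$ were independent, then $P(W=w,m_k=m+1)$ would equal $q^kP(W=w,m_k=m)$. Our first step is an exact formula for the difference.

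For $y,w\in\{0,1\}^\cI$ and $a\in\cI$, put
$$
\tau_a(y,w)=\frac{2w_a-1}{\kappa(w_a|y_a)},
$$
and put $\tau_a=0$ for $a\notin\cI$. Conditionally on $(Y,m_\cV)$, the random variables $\tau_a(Y,W)$ for $a\in\cI$ are independent and have mean zero. They satisfy
\begin{equation}\label{tau}
\tau_a(Y,W)^2\le4+\epsilon^{-2}\xi_a'.
\end{equation}

\begin{proposition}\label{prop2}
There are real numbers $B_a(y,k,m)$, not depending on $w$, such that for all $w$, all $k\notin\cV$ and all $m\ge0$,
\begin{multline}\label{identity}
P(W=w,m_k=m+1)-q^kP(W=w,m_k=m)\\
=\frac{q^{k/2}}{\sqrt{k(m+1)}}\sum_y\kappa(w|y)\sum_{a\in\cI}\tau_a(y,w)B_a(y,k,m).
\end{multline}
For every $a\in\cI$ and every $y$, these numbers satisfy
\begin{equation}\label{Bbound}
\sum_{k\notin\cV}\sum_{m\ge0}\frac{B_a(y,k,m)^2}{P_{k,m}(y)}\le8\epsilon^{-2}P(Y=y\text{ and }X_a\ne y_a).
\end{equation}
\end{proposition}

\begin{proof}
Put $G_w=\sum_y\kappa(w|y)g_y$, so that $\langle v_\mu,G_wv_\mu\rangle$ is the probability that $W=w$ given $\mu$. We claim that for all integers $a\ne b$,
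\begin{equation}\label{comm}
[G_w,c_a^*c_b]=\theta_{a,b}\sum_y\kappa(w|y)\big(\tau_a(y,w)-\tau_b(y,w)\big)\,g_y^{1/2}c_a^*c_b\,g_y^{1/2},
\end{equation}
where $0\le\theta_{a,b}\le1/\epsilon$, and $\theta_{a,b}$ does not depend on $w$.

To see this, apply both sides to $e_S$. We may assume that $b\in S$ and $a\notin S$, since otherwise both sides give zero. The coordinates of $\cI$ other than $a$ and $b$ contribute the same factor to the two sides. Write $\sigma_a=2w_a-1$ and $\rho=(1-2\epsilon)^2$. The two layers of noise turn a bit $x$ into $w_a$ with probability $\frac12(1+\rho\sigma_a(2x-1))$. If $a,b\in\cI$, then the remaining factor on the left of \eqref{comm} is
$$
\tfrac14(1+\rho\sigma_a)(1-\rho\sigma_b)-\tfrac14(1-\rho\sigma_a)(1+\rho\sigma_b)=\tfrac12\rho(\sigma_a-\sigma_b).
$$
On the right we have $\kappa(y_a|0)\kappa(y_a|1)=\epsilon(1-\epsilon)$ for either value of $y_a$, and likewise at $b$. Summing over $y_a$ and $y_b$ therefore gives $2\theta_{a,b}\,\epsilon(1-\epsilon)(\sigma_a-\sigma_b)$. So \eqref{comm} holds with
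$$
\theta_{a,b}=\frac{\rho}{4\epsilon(1-\epsilon)}.
$$
If exactly one of $a,b$ lies in $\cI$, the same calculation gives $\theta_{a,b}=\rho/(2\sqrt{\epsilon(1-\epsilon)})$. If neither does, both sides vanish and we take $\theta_{a,b}=0$. This proves the claim.

Now take $G=G_w$ in \eqref{ladder}, multiply by $q^kP(\mu)$, and sum over all $\mu$ with $m_k(\mu)=m$. By \eqref{shift}, the left side becomes the left side of \eqref{identity}. On the right side we use \eqref{comm}, together with $q^kP(\mu)=q^{k/2}\sqrt{P(\mu)P(\mu\cup k)}$. The result is
$$
\frac{q^{k/2}}{\sqrt{k(m+1)}}\sum_y\kappa(w|y)\sum_b\theta_{b+k,b}\,(\tau_{b+k}-\tau_b)\,J_y(b,k,m).
$$
Collecting the terms that contain $\tau_a$ gives \eqref{identity} with
$$
B_a(y,k,m)=\theta_{a,a-k}J_y(a-k,k,m)-\theta_{a+k,a}J_y(a,k,m).
$$
The bound \eqref{Bbound} follows from Proposition \ref{prop1}.
\end{proof}

For probability distributions $\alpha$ and $\beta$ on the nonnegative integers, let
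$$
\delta(\alpha,\beta)=\sum_m\big(\sqrt{\alpha(m)}-\sqrt{\beta(m)}\big)^2
$$
be their squared Hellinger distance. For $k\notin\cV$, define the random variable
$$
h_k(\cV)=\delta\big(\PP(m_k=\cdot\mid W,m_\cV),\,\gamma_k\big).
$$
We write $\|\cdot\|_r$ for the norm in $L^r(\PP)$.

\begin{proposition}\label{prop3}
Let $K$ and $r$ be positive integers with $K\le T$ and $r\le\epsilon^2M$. Let $\cK$ be a finite set of integers larger than $K$ that is disjoint from $\cV$. Then
$$
\Big\|\sum_{k\in\cK}h_k(\cV)\Big\|_r\ll\frac{rTM}{K^2\epsilon^2}.
$$
\end{proposition}

\begin{proof}
We first record an inequality for the geometric distribution $\gamma(m)=(1-s)s^m$. For any $f\in L^2(\gamma)$, the Cauchy--Schwarz inequality gives
\begin{align*}
\operatorname{Var}_\gamma f&=\sum_{m<n}\gamma(m)\gamma(n)\big(f(n)-f(m)\big)^2\\
&\le\sum_{i\ge0}\big(f(i+1)-f(i)\big)^2\sum_{m\le i<n}\gamma(m)\gamma(n)(n-m),
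\end{align*}
and the inner sum equals $(i+1)s^{i+1}$. Take $f=\sqrt{\beta/\gamma}$, where $\beta$ is a probability distribution with positive values. Then
$$
\delta(\beta,\gamma)=2(1-\EE_\gamma f)\le2\big(1-(\EE_\gamma f)^2\big)=2\operatorname{Var}_\gamma f.
$$
Consequently
\begin{align}
\delta(\beta,\gamma)&\le\frac2{1-s}\sum_{m\ge0}(m+1)\big(\sqrt{\beta(m+1)}-\sqrt{s\beta(m)}\big)^2\notag\\
&\le\frac2{1-s}\sum_{m\ge0}\frac{m+1}{s}\cdot\frac{(\beta(m+1)-s\beta(m))^2}{\beta(m)+\beta(m+1)}.\label{poincare}
\end{align}

Fix the values of $m_\cV$ and $W=w$. Apply \eqref{poincare} with $s=q^k$ and $\beta(m)=P(m_k=m\mid W=w)$, and insert \eqref{identity}. Writing
$$
\Theta_{k,m}(y,w)=\sum_{a\in\cI}\tau_a(y,w)B_a(y,k,m),
$$
we find that
\begin{align*}
h_k(\cV)&\le\frac{2}{k(1-q^k)P(W=w)}\sum_{m\ge0}\frac{\big(\sum_y\kappa(w|y)\Theta_{k,m}(y,w)\big)^2}{\sum_y\kappa(w|y)P_{k,m}(y)}\\
&\le\frac{2}{k(1-q^k)}\sum_yP(Y=y\mid W=w)\sum_{m\ge0}\frac{\Theta_{k,m}(y,w)^2}{P(Y=y)P_{k,m}(y)}.
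\end{align*}
The second line follows from the Cauchy--Schwarz inequality and Bayes' formula.

For $a\in\cI$, let $\mathbf b_a$ be the vector with coordinates
$$
\frac{B_a(y,k,m)}{\sqrt{P(Y=y)P_{k,m}(y)}}\qquad(k\in\cK,\ m\ge0),
$$
evaluated at $y=Y$. This is a random vector determined by $(Y,m_\cV)$. By \eqref{Bbound}, its Euclidean length satisfies
\begin{equation}\label{blength}
|\mathbf b_a|^2\le8\epsilon^{-2}\eta_a,\qquad\text{where }\eta_a=\EE(\xi_a\mid Y,m_\cV).
\end{equation}
For $k>K$ we have $k(1-q^k)\ge K^2/(2T)$, because $K\le T$. Summing the bound for $h_k(\cV)$ over $k\in\cK$ therefore gives
\begin{equation}\label{condexp}
\sum_{k\in\cK}h_k(\cV)\le\frac{4T}{K^2}\,\EE(\Xi\mid W,m_\cV),\qquad\text{where }\Xi=\Big|\sum_{a\in\cI}\tau_a(Y,W)\,\mathbf b_a\Big|^2.
\end{equation}

It remains to bound $\|\Xi\|_r$. If $\mathbf x_a$ are fixed vectors and $\omega_a$ are independent random signs, then Khintchine's inequality in each coordinate, followed by Minkowski's inequality, shows that $|\sum_a\omega_a\mathbf x_a|^2$ has $L^r$ norm $\ll r\sum_a|\mathbf x_a|^2$. Conditionally on $(Y,m_\cV)$, the $\mathbf b_a$ are fixed and the $\tau_a$ are independent with mean zero. So symmetrization, followed by \eqref{tau} and \eqref{blength}, yields
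$$
\|\Xi\|_r\ll r\Big\|\sum_a\tau_a^2|\mathbf b_a|^2\Big\|_r\ll r\epsilon^{-2}\Big(\Big\|\sum_a\eta_a\Big\|_r+\epsilon^{-2}\Big\|\sum_a\xi_a'\eta_a\Big\|_r\Big).
$$
A sum $\Sigma$ of independent random variables with values in $[0,1]$ satisfies $\EE e^\Sigma\le e^{2\EE\Sigma}$, and hence $\|\Sigma\|_r\ll\EE\Sigma+r$. By Jensen's inequality and the assumption $r\le\epsilon^2M$, it follows that
$$
\Big\|\sum_a\eta_a\Big\|_r\le\Big\|\sum_a\xi_a\Big\|_r\ll\epsilon M.
$$
Applying the same estimate conditionally on $(Y,m_\cV)$, we get
$$
\Big\|\sum_a\xi'_a\eta_a\Big\|_r\ll\epsilon\Big\|\sum_a\eta_a\Big\|_r+r\ll\epsilon^2M.
$$
Thus $\|\Xi\|_r\ll rM\epsilon^{-2}$. The proposition now follows from \eqref{condexp} and Jensen's inequality.
\end{proof}

\section{Proof of the main theorem}

\noindent We use the standard properties of entropy $H$, mutual information $I$ and relative entropy $D$, for which see \cite{CT}. Since $\log p(N)\ll T$, if $N$ is bounded or if $L>T^{1/10}$, then a large enough choice of $C$ forces $\cA$ to be empty. So assume that $N$ is large and that $\log N\le L\le T^{1/10}$. Put
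\begin{equation}\label{params}
M=\lceil4LT\rceil,\qquad K=\lfloor LT^{4/5}\rfloor,\qquad\epsilon=T^{-1/5},\qquad r=\lceil L\rceil.
\end{equation}
These parameters satisfy the hypotheses of Proposition \ref{prop3}.

Suppose that $\cA$ has mass exceeding $e^{-L}p(N)$. It suffices to prove that
\begin{equation}\label{goal}
\log|\cA|\ge2\log p(N)-O(L^2T^{4/5}).
\end{equation}

By \eqref{HR} we have $\PP(\cA)\gg N^{-3/4}e^{-L}$, and so $\PP(\cA)\ge2e^{-2L}$. Call a pair $(\lambda,\mu)$ \emph{tame} if $\lambda$ has at most $M$ rows and at most $M$ columns, and $km_k(\mu)\le M$ for every $k$. The probability that $\lambda$ has more than $M$ columns is at most $\sum_{k>M}q^k\le Tq^M$. The same holds for rows, because the distribution of $\lambda$ is invariant under conjugation. Also $\PP(km_k>M)\le q^{\max(k,M)}$. Therefore
\begin{equation}\label{tame}
\PP\big((\lambda,\mu)\text{ is not tame}\big)\le(M+3T)q^M\le e^{-2L}.
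\end{equation}
Hence the set $\cA_0$ of tame pairs in $\cA$ satisfies $\PP(\cA_0)\ge e^{-2L}$.

Let $\QQ$ be the measure $\PP$ conditioned on $(\lambda,\mu)\in\cA_0$. Under $\QQ$ the bits $\xi_a$ and $\xi_a'$ keep their distribution and remain independent of $(\lambda,\mu)$. All entropies and mutual informations below are taken with respect to $\QQ$. Put $\mathbf m=(m_k)_{K<k\le M}$.

We first reduce \eqref{goal} to a bound on $I(W;\mathbf m)$. By \eqref{HR}, each value of $\lambda$ has $\QQ$-probability at most $e^{2L}/p(N)$, and so does each value of $\mu$. Thus $H(\lambda)$ and $H(\mu)$ are both at least $\log p(N)-2L$. For a tame pair, $X$ determines $\lambda$, and so
$$
H(W)\ge H(W\mid\xi,\xi')=H(X)=H(\lambda)\ge\log p(N)-2L.
$$
For a tame pair, $\mu$ is determined by $\mathbf m$ together with $m_1,\dots,m_K$, and so
$$
H(\mathbf m)\ge H(\mu)-K\log(N+1)\ge\log p(N)-O(L^2T^{4/5}).
$$
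Finally, $H(\xi,\xi')\ll M\epsilon\log(1/\epsilon)\ll L^2T^{4/5}$. Since $(W,\mathbf m)$ is a function of $(\lambda,\mu,\xi,\xi')$, we obtain
\begin{align}
\log|\cA|\ge H(\lambda,\mu)&\ge H(W,\mathbf m)-H(\xi,\xi')\notag\\
&\ge2\log p(N)-I(W;\mathbf m)-O(L^2T^{4/5}).\label{reduction}
\end{align}

To bound $I(W;\mathbf m)$, we list the integers in $(K,M]$ in a suitable order $k_1,\dots,k_{M-K}$. Suppose that $\cV_i=\{k_1,\dots,k_{i-1}\}$ has been chosen, and let $\cK_i$ be the set of the remaining $M-K-i+1$ integers. By H\"older's inequality, Proposition \ref{prop3} and \eqref{params},
$$
\EE_\QQ\sum_{k\in\cK_i}h_k(\cV_i)\le\PP(\cA_0)^{-1/r}\Big\|\sum_{k\in\cK_i}h_k(\cV_i)\Big\|_r\ll\frac{rTM}{K^2\epsilon^2}\ll T^{4/5}.
$$
Choose $k_i\in\cK_i$ so as to minimize $\EE_\QQ h_{k_i}(\cV_i)$. Then
\begin{equation}\label{greedy}
\sum_i\EE_\QQ h_{k_i}(\cV_i)\ll\sum_i\frac{T^{4/5}}{M-K-i+1}\ll LT^{4/5}.
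\end{equation}

Let $Q_i$ and $P_i$ be the conditional distributions of $m_{k_i}$ given $(W,m_{\cV_i})$, under $\QQ$ and $\PP$ respectively. Thus $h_{k_i}(\cV_i)=\delta(P_i,\gamma_{k_i})$. In the definition of $I(W;\mathbf m)$, replacing the $\QQ$-distribution of $\mathbf m$ by the product of the $\gamma_k$ can only increase the result. So the chain rule gives
\begin{equation}\label{chain1}
I(W;\mathbf m)\le\sum_i\EE_\QQ D(Q_i\,\|\,\gamma_{k_i}).
\end{equation}
The chain rule also gives
\begin{equation}\label{chain2}
\sum_i\EE_\QQ D(Q_i\,\|\,P_i)\le D(\QQ\,\|\,\PP)=\log\frac1{\PP(\cA_0)}\le2L.
\end{equation}

By tameness, $Q_i$ is supported on integers $m\le M/k_i$, and for these $\gamma_{k_i}(m)\ge(1-q)q^M\ge e^{-6L}$. For $0\le t\le e^{6L}$ we have the elementary inequality
$$
t\log t-t+1\ll L(\sqrt t-1)^2.
$$
Take $t=Q_i(m)/\gamma_{k_i}(m)$, multiply by $\gamma_{k_i}(m)$, and sum over $m$. Using the triangle inequality for $\sqrt\delta$, and the fact that $\delta\le D$, we obtain
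$$
D(Q_i\,\|\,\gamma_{k_i})\ll L\,\delta(Q_i,\gamma_{k_i})\ll L\big(D(Q_i\,\|\,P_i)+h_{k_i}(\cV_i)\big).
$$
Inserting this into \eqref{chain1}, and applying \eqref{greedy} and \eqref{chain2}, we conclude that
$$
I(W;\mathbf m)\ll L^2T^{4/5}.
$$
Together with \eqref{reduction}, this gives \eqref{goal}. Since $T^{4/5}\asymp N^{2/5}$, Theorem \ref{thm:main} follows. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
In any column, the entries that are not large have total mass at most $1/4$. Suppose that $n$ columns each contain fewer than $e^{-\Delta}p(N)$ large entries, and let $\cA$ be the set of large entries in these columns. Then $|\cA|\le e^{-\Delta}p(N)^2$, while $\cA$ has mass at least $3n/4$. Theorem \ref{thm:main} with $L=\log N$ gives $3n/4\le p(N)/N$. The same argument applies to rows. The lower bound for the mean of $|\chi^\lambda_\mu|$ follows at once, and the upper bound is the Cauchy--Schwarz inequality. This proves (i).

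For (ii), note that at most $e^{-\Delta}p(N)^2$ entries can have mass exceeding $e^\Delta/p(N)$, and apply Theorem \ref{thm:main} to the set of these entries.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Take $L=\log N$, and let $M$ be as in \eqref{params}. We may assume that $C\ge1$. By Corollary \ref{cor1}, it suffices to treat a fixed row $\lambda$ for which the set $\mathcal G$ of partitions $\nu$ giving a large entry has $|\mathcal G|\ge e^{-\Delta}p(N)$. For any partition $\mu$, put
$$
d(\mu)=\min_{\nu\in\mathcal G}\#\{k\le M:m_k(\mu)\ne m_k(\nu)\}.
$$
Under $\PP$, this is a function of the independent variables $m_1,\dots,m_M$, and changing one of them changes it by at most $1$. By McDiarmid's inequality \cite{McDiarmid}, each of the events $d\ge\EE d+t$ and $d\le\EE d-t$ has probability at most $\exp(-2t^2/M)$. By \eqref{HR},
$$
\PP(d=0)\ge\PP(\mu\in\mathcal G)\ge e^{-2\Delta}.
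$$
Hence $\EE d\le\sqrt{M\Delta}$, and therefore $\PP(d\ge2\sqrt{M\Delta})\le e^{-2\Delta}$.

Now condition on $|\mu|=N$, and use \eqref{HR} and \eqref{tame}. We find that all but $O(p(N)/N)$ partitions $\mu$ of $N$ satisfy $d(\mu)<2\sqrt{M\Delta}$ and $km_k(\mu)\le M$ for all $k$. For such $\mu$, choose $\nu\in\mathcal G$ attaining the minimum. Then
$$
\sum_kk\max\big(m_k(\mu)-m_k(\nu),0\big)\le2M\sqrt{M\Delta}\ll N^{19/20}(\log N)^{5/2}.
$$
The left side is the number of points lying in the surplus cycles of a permutation of type $\mu$. Since $|\mu|=|\nu|$, redefining the permutation on these points produces one of type $\nu$.
\end{proof}

\end{document}
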